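\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Os}{\mathcal O}
\newcommand{\X}{\mathbb X}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\zbar}{\bar z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\title{Negative Curvature and Polynomial Higgs Bundles\\ in the Hitchin Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

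\begin{document}
\maketitle

\begin{abstract}
Dai and Li conjectured that the minimal surfaces of Hitchin representations are never tangent to a flat. Li extended this to the statement that Hitchin's equation never decouples on the Hitchin section. We show that the latter statement is false for polynomial differentials on $\C$, in every odd rank $n\geq 3$. The harmonic map can fold along a line, and for $n\geq5$ it can have a tangent plane of zero sectional curvature. In the other direction, we prove the statement in every rank when the spectral curve is smooth and the differentials have degree at most one and are not all constant. These Higgs bundles need not be cyclic. Our counterexamples are limits of Hitchin harmonic maps on any closed surface of genus at least two. It follows that a Hitchin harmonic map need not dominate the Fuchsian one with the same Hopf differential. The conjectures for closed surfaces remain open.
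\end{abstract}

\tableofcontents

\section{Introduction}

A Higgs bundle $(E,\varphi)$ in the $\mathsf{SL}_n\R$-Hitchin section, together with a real solution $h$ of Hitchin's equation $F_h+[\varphi,\varphi^{*}]=0$, determines a harmonic map $f$ to the symmetric space $\X_n=\mathsf{SL}_n\R/\mathsf{SO}(n)$. The equation \emph{decouples} at a point when both of its terms vanish there. This happens exactly when the image of $df$ is tangent to a flat. At every other point, $f$ is an immersion whose tangent plane has negative sectional curvature.

We ask whether decoupling can occur when the base is $\C$ and the differentials are polynomials. The known cases suggest that it occurs either nowhere or everywhere, the latter being the trivial case of a map into a flat. We show that this is false. We also prove it for a family of non-cyclic Higgs bundles in each rank. Both results come from spectral curves of degree one in the base coordinate.

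\subsection{Background}

Let $X$ be a closed Riemann surface of genus at least two. Hitchin \cite{Hit92} identified $\bigoplus_{j=2}^nH^0(X,K^j)$ with a component of the $\mathsf{PSL}_n\R$-character variety. For $n=2$, the associated harmonic maps are diffeomorphisms, by Sampson \cite{Sam78} and Schoen--Yau \cite{SY78}. The \emph{negative curvature conjecture} of Dai and Li \cite{DL19} predicts that in any rank, the minimal surfaces among these harmonic maps are nowhere tangent to a flat. Li extended it to all the harmonic maps \cite[Conjecture 9.1]{Li19a}, and conjectured further that Hitchin's equation never decouples \cite[Conjecture 9.3]{Li19a}.

These conjectures were posed for closed surfaces. They have a natural counterpart on $\C$, because polynomial differentials arise as blow-up limits of large differentials on $X$. Under a mild condition at infinity, Li and Mochizuki \cite{LM22} proved that polynomial differentials determine a unique real harmonic metric, so the planar question involves no choice of boundary condition.

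\subsection{Main Results}

We describe a point of the Hitchin section over $\C$ by a characteristic polynomial
\[
P(z,\lambda)=\lambda^n+p_1(z)\lambda^{n-1}+\dots+p_n(z),\qquad p_j\in\C[z],\quad n\geq2 .
\]
It is convenient to allow $p_1\neq0$. The differentials are then the coefficients of $P(z,\lambda-p_1/n)$. Each polynomial $P$ in the theorems below has a unique real harmonic metric, and we write $f_P:\C\to\X_n$ for the harmonic map.

\medskip
\noindent\textbf{Theorem A}: Suppose that $P$ has degree exactly one in $z$ and that the curve $\{P=0\}\subset\C^2$ is smooth. If Hitchin's equation decouples at some point, then $n=2k+1$ is odd and
\begin{equation}\label{Exceptional}
P=D(\lambda)\,\big(A(\lambda)-\beta z D(\lambda)\big),\qquad \deg D=k,\quad \deg A=k+1,\quad \beta\in\C^* .
\end{equation}
In particular, if $p_1=0$, or $n$ is even, or $P$ is irreducible, then $f_P$ is an immersion that is nowhere tangent to a flat, and its induced metric has negative curvature.
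\medskip

Taking $p_1=p_2=0$ gives negatively curved minimal planes in $\X_n$ for which $p_3,\dots,p_n$ may all be nonzero. The second result shows that the exception \eqref{Exceptional} does occur.

\medskip
\noindent\textbf{Theorem B}: Let $n=2k+1\geq3$.
\begin{enumerate}
\item Let $c_1,\dots,c_k\in\R$ be distinct and let $a_1,\dots,a_k>0$. For
\[
P=\prod_{j=1}^k(\lambda-c_j)^2\cdot\Big(\lambda-z-\sum_{j=1}^k\frac{a_j}{\lambda-c_j}\Big),
\]
Hitchin's equation decouples along $\R$. The differential of $f_P$ has rank one there, and $f_P(\zbar)=f_P(z)$ for all $z\in\C$.
\item Let $k\geq 2$ and $P=\lambda\big((\lambda^2-z\lambda)^k-1\big)$. At $z=0$, the differential of $f_P$ is injective and conformal, and its image has zero sectional curvature.
\end{enumerate}
In neither case is the image of $f_P$ contained in a flat.
\medskip

The simplest example is $P=\lambda(\lambda^2-z\lambda-1)$, whose trace-free form is
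\[
\lambda^3-\Big(1+\frac{z^2}{3}\Big)\lambda-\Big(\frac z3+\frac{2z^3}{27}\Big).
\]

Our last result returns to closed surfaces. Li \cite{Li19b} proved that the energy density of a Hitchin harmonic map is at least that of the map for which all the differentials vanish. One might hope to improve this bound by keeping the quadratic differential and discarding only the higher ones. This is not possible.

\medskip
\noindent\textbf{Theorem C}: Let $X$ be a closed Riemann surface of genus at least two and let $n\geq3$ be odd.
\begin{enumerate}
\item Each map in Theorem B is a smooth local limit of equivariant harmonic maps $\widetilde X\to\X_n$ of Hitchin representations, after rescaling the domain and applying isometries of $\X_n$.
\item There is a Hitchin representation whose harmonic map has, at some point, strictly smaller energy density than the $n$-Fuchsian harmonic map with the same Hopf differential.
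\end{enumerate}

We stress that these theorems do not decide the conjectures on closed surfaces. The Higgs bundles in Theorem B are reducible, and we do not show that their decoupling persists in the approximations of Theorem C. The maps in Theorem B are also not minimal surfaces.

\subsection{Related Work}

Dai and Li \cite{DL19} proved their conjecture when only the differential of degree $n$, or only that of degree $n-1$, is nonzero. Sagman and To\v si\'c \cite{ST25} treated cyclic Higgs bundles for other simple groups, and Li and Mochizuki \cite{LM20} obtained estimates for cyclic Higgs bundles on non-compact surfaces. In these cases the harmonic metric is diagonal, and one applies the maximum principle to a Toda system. No such reduction is available in Theorem A. The immersion property on closed surfaces is the subject of the preprint \cite{San14}.

Harmonic maps with polynomial differentials were studied in low rank in \cite{HTTW95, DW15, TW20}. Fujioka \cite{Fuj24} studied the existence of real harmonic metrics in the rank three Hitchin section when the spectral curve has only two distinct sheets.

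Two of our tools are borrowed. Section \ref{Sec:Metric} is an instance of the Nahm transform; see \cite{Sza07} for Higgs bundles on the sphere. It is also the construction of $tt^*$ geometry from a Landau--Ginzburg model, due to Cecotti and Vafa \cite{CV91}. We need it with poles of any order and a twist by signs, so we give full proofs. The function $H$ of Section \ref{Sec:NonDecoupling} is a massive, continuous version of the primitive of the square of a fermion, which Smirnov \cite{Smi10} introduced for the Ising model. See \cite{Par18} for the massive case.

\subsection{Outline}

Section \ref{Sec:Background} fixes conventions and splits a smooth spectral curve of degree one into a graph $z=R(\lambda)$ and some lines. In Section \ref{Sec:Metric}, we express the harmonic metric as an $L^2$ metric on solutions of a linear system in the $\lambda$-plane. Section \ref{Sec:NonDecoupling} proves Theorem A. A point of decoupling produces a function on the sphere with one maximum and many saddles. Such a function has many minima, and a winding number shows that each finite minimum requires a line in the spectral curve. Sections \ref{Sec:Examples} and \ref{Sec:Closed} prove Theorems B and C. The proof of Theorem B does not use Sections \ref{Sec:Metric} and \ref{Sec:NonDecoupling}.

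\section{Background Material}\label{Sec:Background}

\subsection{The Hitchin Section}

Let $P$ be monic of degree $n$ in $\lambda$, with coefficients holomorphic in $z$. Define
\begin{equation}\label{Model}
E=\Os[\lambda]/(P),\qquad \varphi=\Phi\,dz,\qquad C(s,t)=\sum_{P=0}\Res\frac{s(\lambda)t(\lambda)}{P(z,\lambda)}\,d\lambda ,
\end{equation}
where $\Phi$ is multiplication by $\lambda$. We have $C(\lambda^j,1)=0$ for $j<n-1$ and $C(\lambda^{n-1},1)=1$. So $C$ has determinant $\pm1$ in the frame $1,\lambda,\dots,\lambda^{n-1}$, and $\Phi$ is $C$-symmetric. Write $\Phi_0$ for the trace-free part of $\Phi$.

This is the Hitchin section in a coordinate. Indeed, in the usual model on $K^{(n-1)/2}\oplus\dots\oplus K^{(1-n)/2}$, the first frame vector $e_1$ is cyclic for the Higgs field $\theta\,dz$. The natural pairing of $\theta^je_1$ with $e_1$ is zero for $j<n-1$ and a nonzero constant for $j=n-1$. Hence a constant multiple of $s\mapsto s(\theta)e_1$ identifies that model with \eqref{Model}, where $P$ is the characteristic polynomial of $\theta$.

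\subsection{Harmonic Metrics \& Decoupling}\label{Sec:Decoupling}

A Hermitian metric $h$ on $E$ is \emph{real} if $h(s,t)=C(s,\kappa t)$ for an antilinear involution $\kappa$. In that case $\Phi^*=\kappa\Phi\kappa$. The metric is \emph{harmonic} if it solves Hitchin's equation. Equivalently, with $\nabla$ the Chern connection, every local holomorphic section $s$ satisfies
\begin{equation}\label{Hitchin}
\del_z\del_{\zbar}|s|^2-|\nabla_zs|^2=|\Phi^*s|^2-|\Phi s|^2 .
\end{equation}
Both sides depend only on the value of $s$ at the point. The equation is unchanged if we add a holomorphic scalar to $\Phi$, or multiply $\Phi$ by a constant of modulus one.

\begin{definition}
A polynomial $P\in\C[z,\lambda]$, monic in $\lambda$, is \textbf{separated} if for some $c>0$ its roots satisfy $|\lambda_i(z)-\lambda_j(z)|\geq c/|z|$ for all $i\neq j$ and all large $|z|$.
\end{definition}

In the terminology of \cite{LM22}, the Higgs bundle is then wild and regular semisimple at infinity. We use the following case of their uniqueness theorem.

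\begin{theorem}[Li--Mochizuki {\cite[Theorem 1.9]{LM22}}]\label{Thm:LM}
If $P$ is separated, then \eqref{Model} has exactly one real harmonic metric $h_P$ on $\C$.
\end{theorem}

The harmonic map $f_P$ is defined up to isometry. Under the usual identification of tangent vectors with self-adjoint endomorphisms,
\begin{equation}\label{Differential}
df_P(\del_x)=\Phi_0+\Phi_0^*,\qquad df_P(\del_y)=i(\Phi_0-\Phi_0^*).
\end{equation}
The bracket of these two vectors is $-2i[\Phi,\Phi^*]$. Thus the equation decouples at a point exactly when $\Phi$ is normal there. At any other point the two vectors are independent and span a plane of negative sectional curvature. Harmonicity gives $\mathrm{II}(\del_x,\del_x)=-\mathrm{II}(\del_y,\del_y)$, so the Gauss equation shows that the induced curvature is negative there as well.

Since $\Phi$ has a cyclic vector, it can be normal only where $P(z,\cdot)$ has simple roots.

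\subsection{Spectral Curves of Degree One}\label{Sec:DegreeOne}

Suppose that $P$ has degree exactly one in $z$. Removing the common factor of its two coefficients, we write
\begin{equation}\label{Factor}
P=D(\lambda)\big(A(\lambda)-zB(\lambda)\big).
\end{equation}
Here $A$ and $D$ are monic, $B\neq0$ is prime to $A$, and $\deg B<\deg A$. Set
\[
m=\deg A,\qquad k=\deg D,\qquad R=A/B .
\]
The spectral curve is the union of the graph $z=R(\lambda)$ and the lines $\lambda=c$ with $D(c)=0$. By smooth we mean that $P$ and $dP$ have no common zero. This holds exactly when $D$ has simple roots and divides $B$, which we assume through Section \ref{Sec:NonDecoupling}.

\begin{lemma}[Splitting]\label{Lem:Splitting}
The polynomial $P$ is separated. There is a $\Phi$-invariant, $C$-orthogonal splitting
\[
E=E'\oplus\bigoplus_{D(c)=0}\Os,\qquad E'=\Os[\lambda]/(A-zB).
\]
The metric $h_P$ is the orthogonal sum of a real harmonic metric on $E'$ and constant metrics on the lines.
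\end{lemma}

\begin{proof}
Let $z\to\infty$. Near a root $c$ of $B$ of multiplicity $p$, the equation $R(\lambda)=z$ has $p$ solutions, for which $\lambda-c$ is asymptotic to the $p$-th roots of a nonzero constant times $1/z$. The other $q=m-\deg B$ solutions are asymptotic to the $q$-th roots of a nonzero constant times $z$. Every root of $D$ is simple and is a root of $B$. So $P$ is separated.

The two factors in \eqref{Factor} have no common root for any $z$, and the Chinese remainder theorem gives the splitting. The pairing on each summand is the sum of the residues at its own roots. On the line at $c$, it is the constant $1/(D'(c)A(c))$, and $\Phi=c$. So this line has a constant real harmonic metric. The theorem of \cite{LM22} quoted above holds for any non-degenerate pairing for which $\Phi$ is symmetric, so $E'$ has a real harmonic metric too. The sum is $h_P$ by uniqueness.
\end{proof}

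The lines still affect $E'$, since its pairing contains the factor $1/D(\lambda)$.

\section{The Harmonic Metric as an $L^2$ Metric}\label{Sec:Metric}

In this section we construct the metric on $E'$. The symbols $\del,\delbar$ without subscripts denote derivatives in $\lambda,\bar\lambda$, and integrals are taken with respect to area in the $\lambda$-plane. Set
\[
Y=\C\setminus B^{-1}(0),\qquad w=R(\lambda)-z,\qquad N=-DB,\qquad\text{so that}\quad Nw=-P .
\]
We call the points of $\CP^1\setminus Y$ the \emph{ends}. The function $R$ has a pole at every end.

Let $S$ be the flat line bundle on $Y$ whose sections are the odd functions on the double cover $\{y^2=N(\lambda)\}$. Then $N^{\pm1/2}$ are nowhere vanishing holomorphic sections of $S$. Sections of $S$ can be differentiated and conjugated, and the product of two sections is a function on $Y$.

\subsection{A Hodge Decomposition}

Let $\Hs$ be the completion of $C_c^\infty(Y,S)$ for the squared norm $\int|\delbar u|^2+(1+|R|^2)|u|^2$. Integration by parts gives $\int|\del u|^2=\int|\delbar u|^2$. Write $\mathcal L=L^2(Y,S)\oplus L^2(Y,S)$, and consider the bounded operators $T,U^*:\Hs\to\mathcal L$ and their adjoints $T^*,U:\mathcal L\to\Hs^*$ given by
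\begin{align*}
Tu&=(wu,\ \delbar u), & T^*(a,b)&=\bar wa-\del b,\\
U^*u&=(-\del u,\ -\bar wu), & U(a,b)&=\delbar a-wb .
\end{align*}
Since $w$ is holomorphic,
\[
UT=0,\qquad T^*T=UU^*=-\del\delbar+|w|^2 .
\]
The last operator is coercive on $\Hs$. Indeed, $1+|R|^2$ is at most a constant times $|w|^2$ outside small discs about the zeros of $w$, and the Poincar\'e inequality handles these discs. So it has an inverse $G:\Hs^*\to\Hs$, which depends smoothly on $z$. It follows that
\[
\Pi=1-TGT^*-U^*GU
\]
is the orthogonal projection of $\mathcal L$ onto
\begin{equation}\label{Kernel}
\K_z=\{(a,b)\in\mathcal L\;|\;\delbar a=wb,\ \ \del b=\bar wa\}.
\end{equation}
Moreover, for every $\alpha\in\mathcal L$,
\begin{equation}\label{Defect}
\|(1-\Pi)\alpha\|^2=\langle GT^*\alpha,T^*\alpha\rangle+\langle GU\alpha,U\alpha\rangle .
\end{equation}
The system in \eqref{Kernel} is elliptic, so the elements of $\K_z$ are smooth.

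At an end, we use the coordinate $\zeta=\lambda-c$ or $\zeta=1/\lambda$ and write $w\,d\lambda=\hat w\,d\zeta$. Then $\hat w$ has a pole at $\zeta=0$. At the end $\infty$, this pole has order at least three.

\begin{lemma}[Decay at the Ends]\label{Lem:Decay}
Let $(a,b)\in\K_z$ and $\chi=a/w$. At each end, $|\hat w|\,|\chi|^2=O(|\zeta|^{\epsilon-1})$ for some $\epsilon>0$. As $\lambda\to\infty$, both $a$ and $b$ decay faster than any power of $|\lambda|$.
\end{lemma}

\begin{proof}
Near the end, $\delbar\chi=b$ and $\del\delbar\chi=|w|^2\chi$. So the function $v=|\chi|^2$ satisfies
\[
\del_\zeta\del_{\bar\zeta}v\geq2|\hat w|^2v .
\]
Since $a\in L^2$, the function $|\hat w|^2v$ is integrable in $\zeta$, and hence so is $v/|\zeta|^2$. The mean value inequality on discs of radius $|\zeta|/2$ then gives $v\to0$ as $\zeta\to0$.

Suppose that $\delta>0$ satisfies $\delta^2\leq8|\zeta\hat w|^2$ near $0$. Then $\del_\zeta\del_{\bar\zeta}|\zeta|^\delta\leq2|\hat w|^2|\zeta|^\delta$, and the maximum principle gives $v=O(|\zeta|^\delta)$. If the pole of $\hat w$ is simple, some $\delta>0$ is allowed. Otherwise every $\delta$ is allowed. This proves the claims about $\chi$ and $a$. For $b$, note that $(\bar b,\bar a)$ also lies in $\K_z$.
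\end{proof}

\subsection{Identifying $\K_z$ with $E'_z$}

Let $\alpha=(a,b)$ be smooth with $\delbar a=wb$. Near a zero of $w$, choose $u$ with $\delbar u=b$. Then $N^{1/2}(a-wu)$ is a holomorphic germ, and it is independent of $u$ modulo $w$. Together, these germs define a class
\[
[\alpha]\in\C[\lambda]/(A-zB)=E'_z .
\]
We record three immediate properties. First, $[\lambda\alpha]=\Phi[\alpha]$. Second, $[Tu]=0$ for smooth $u$. Third, if the germ at a given zero of $w$ vanishes modulo $w$, then $a/w$ is smooth across that zero.

\begin{lemma}[Harmonic Representatives]\label{Lem:Iso}
The map $\alpha\mapsto[\alpha]$ is an isomorphism $\K_z\to E'_z$.
\end{lemma}

\begin{proof}
Choose a real function $\eta\in C_c^\infty(Y)$ equal to $1$ near the zeros of $w$. For $s\in\C[\lambda]$, set
\begin{equation}\label{Representative}
\alpha_s=sN^{-1/2}\big(\eta,\ \delbar\eta/w\big).
\end{equation}
Then $U\alpha_s=0$ and $[\alpha_s]=s$. So $\Pi\alpha_s=\alpha_s-Tu$, where $u=GT^*\alpha_s$ is smooth by elliptic regularity. Hence $[\Pi\alpha_s]=s$, and the map is onto.

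Now suppose that $\alpha=(a,b)\in\K_z$ has class zero. Then $\chi=a/w$ is smooth on $Y$ and $\alpha=(w\chi,\delbar\chi)$. The metric $|w||d\lambda|$ is complete at the ends. So there are $\eta_j\in C_c^\infty(Y)$ with values in $[0,1]$, eventually equal to $1$ on each compact set, such that $|\delbar\eta_j|\leq|w|/j$. Then $T(\eta_j\chi)\to\alpha$ in $\mathcal L$. Since $\alpha$ is orthogonal to the image of $T$, it vanishes.
\end{proof}

\subsection{Hitchin's Equation}

\begin{proposition}[The Harmonic Metric]\label{Prop:Metric}
Under the isomorphism of Lemma \ref{Lem:Iso}, the metric $h_P$ and its involution on $E'$ are
\[
h(\alpha,\alpha')=\frac1\pi\langle\alpha,\alpha'\rangle,\qquad\kappa(a,b)=(\bar b,\bar a).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Splitting} and Theorem \ref{Thm:LM}, it suffices to show that $h$ is real and harmonic.

\emph{Reality.} The bilinear form $\langle\alpha,\kappa\alpha'\rangle=\int ab'+ba'$ is symmetric. It vanishes when $\alpha=Tu$ and $U\alpha'=0$, by integration by parts. So we may evaluate it on the representatives \eqref{Representative}. Using $\delbar(1/\lambda)=\pi\delta_0$, we obtain
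\[
\frac1\pi\langle\alpha_s,\kappa\alpha_t\rangle=\frac1\pi\int\frac{st}{Nw}\,\delbar(\eta^2)=-\sum_{w=0}\Res\frac{st}{Nw}\,d\lambda=C(s,t).
\]

\emph{The Higgs field.} Let $\alpha=(a,b)\in\K_z$. By Lemma \ref{Lem:Decay}, both $\lambda\alpha$ and $\bar\lambda\alpha$ lie in $\mathcal L$. We compute
\[
U(\lambda\alpha)=0,\qquad T^*(\lambda\alpha)=-b,\qquad U(\bar\lambda\alpha)=a,\qquad T^*(\bar\lambda\alpha)=0 .
\]
Thus $\Pi(\lambda\alpha)=\lambda\alpha+TGb$ has class $\Phi[\alpha]$. In other words $\Phi=\Pi\lambda$ on $\K_z$, and so $\Phi^*=\Pi\bar\lambda$. Since $\|\lambda\alpha\|=\|\bar\lambda\alpha\|$, equation \eqref{Defect} gives
\begin{equation}\label{HiggsSide}
\|\Phi^*\alpha\|^2-\|\Phi\alpha\|^2=\langle Gb,b\rangle-\langle Ga,a\rangle .
\end{equation}

\emph{The curvature.} Fix $s\in\C[\lambda]$, and let $z$ vary in a disc so small that one cutoff $\eta$ serves throughout. Then $\alpha=\Pi\alpha_s=\alpha_s-Tu$ is smooth in $z$, so $h$ is smooth. Both $\alpha_s$ and $T$ are holomorphic in $z$. Hence $\del_{\zbar}\alpha=-T\del_{\zbar}u$ is orthogonal to $\K_z$. The unitary connection $\Pi\circ d$ is therefore the Chern connection. Differentiating $\|\alpha\|^2$ and the identity $\langle\del_{\zbar}\alpha,\alpha\rangle=0$, we find
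\[
\del_z\del_{\zbar}\|\alpha\|^2-\|\Pi\del_z\alpha\|^2=\|(1-\Pi)\del_z\alpha\|^2-\|(1-\Pi)\del_{\zbar}\alpha\|^2 .
\]
Now write $\alpha=(a,b)$ and differentiate the equations $U\alpha=0$ and $T^*\alpha=0$. This gives
\[
U\del_z\alpha=-b,\qquad T^*\del_z\alpha=0,\qquad U\del_{\zbar}\alpha=0,\qquad T^*\del_{\zbar}\alpha=a .
\]
By \eqref{Defect},
\begin{equation}\label{CurvatureSide}
\del_z\del_{\zbar}\|\alpha\|^2-\|\nabla_z\alpha\|^2=\langle Gb,b\rangle-\langle Ga,a\rangle .
\end{equation}
Equations \eqref{HiggsSide} and \eqref{CurvatureSide} give \eqref{Hitchin} for a holomorphic section through any given vector of $E'$.
\end{proof}

\section{Non-Decoupling}\label{Sec:NonDecoupling}

Throughout this section, fix a point $z$ at which $\Phi$ is normal. The zeros $\lambda_1,\dots,\lambda_m$ of $w$ are then simple. If $\Phi s=\lambda_1s$, normality gives $\Phi^*s=\bar\lambda_1s$, and so $\Phi\kappa s=\kappa\Phi^*s=\lambda_1\kappa s$. Hence the eigenline of $\lambda_1$ contains a vector $s\neq0$ with $\kappa s=s$.

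By Proposition \ref{Prop:Metric}, this vector is represented by a pair $(a,\bar a)\in\K_z$. As a polynomial, $s$ vanishes at $\lambda_2,\dots,\lambda_m$. Therefore $\chi=a/w$ is smooth on $Y^*=Y\setminus\{\lambda_1\}$, and
\begin{equation}\label{Vekua}
\delbar\chi=\bar w\bar\chi\quad\text{on }Y^* .
\end{equation}

\subsection{A Subharmonic Function on the Sphere}

Consider the function $F=w\chi^2$ on $Y^*$. In terms of the single-valued function $g=N^{1/2}a$, we have
\begin{equation}\label{Square}
F=-\,g^2/P(z,\cdot)
\end{equation}
away from the roots of $P(z,\cdot)$.

\begin{lemma}[The Primitive]\label{Lem:Primitive}
There is a continuous function $H:\CP^1\to\R\cup\{+\infty\}$ such that:
\begin{enumerate}
\item $H$ is smooth on $Y^*$, and $\del H=F$ there.
\item $H(\lambda_1)=+\infty$, and $H$ is finite and subharmonic on $\CP^1\setminus\{\lambda_1\}$.
\item Each $p\in Y^*$ has an expansion $H-H(p)=\re\big(\gamma(\lambda-p)^l\big)+O(|\lambda-p|^{l+1})$ with $\gamma\neq0$ and $l\geq1$. At $\lambda_2,\dots,\lambda_m$ we have $l\geq2$.
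\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Vekua}, $\delbar F=2|w\chi|^2$ is real. So the real form $\omega=F\,d\lambda+\bar F\,d\bar\lambda$ is closed. Near $\lambda_1$, we have $F=r/(\lambda-\lambda_1)+O(1)$, where \eqref{Square} gives
\[
r=-\frac{s(\lambda_1)^2}{\del_\lambda P(z,\lambda_1)}=-C(s,s)=-h(s,s)<0 .
\]
Since $r$ is real, $\omega$ has no period around $\lambda_1$. At an end, $F\,d\lambda=\hat w\chi^2d\zeta=O(|\zeta|^{\epsilon-1})\,d\zeta$ by Lemma \ref{Lem:Decay}. So the periods around the ends vanish too, and $\omega=dH$ on $Y^*$.

The same bound shows that $H$ extends continuously to each end. Near $\lambda_1$ we have $H=2r\log|\lambda-\lambda_1|+O(1)$, which tends to $+\infty$. On $Y^*$ we have $\del\delbar H=2|w\chi|^2\geq0$. Isolated points are removable for continuous subharmonic functions, so (2) follows.

The section $\chi$ solves $\del\delbar\chi=|w|^2\chi$ on $Y^*$, so it is real analytic. It is not identically zero. By \eqref{Vekua}, its lowest order Taylor term at $p$ is holomorphic. The same then holds for $F=w\chi^2$, and integration gives the expansion in (3). Finally, $F$ vanishes at $\lambda_2,\dots,\lambda_m$ because $w$ does.
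\end{proof}

\subsection{Counting Minima}

Let $\mathcal M\subset\CP^1$ be the set of local minima of $H$, strict or not. By Lemma \ref{Lem:Primitive}(3), every point of $\mathcal M$ is an end. In particular $\mathcal M$ is finite. Each of its points is a strict minimum, since nearby points with the same value would also lie in $\mathcal M$.

\begin{lemma}[Lower Bound]\label{Lem:Lower}
$|\mathcal M|\geq m$.
\end{lemma}

\begin{proof}
By the maximum principle, every component of a set $\{H>t\}$ contains $\lambda_1$. So these sets are connected. Also, every component of a set $\{H<t\}$ contains a point of $\mathcal M$.

Put $t_j=H(\lambda_j)$, and order the points so that $t_2\leq\dots\leq t_m$. For $2\leq j\leq m$, define
\[
Z_j=\{H<t_j\}\cup\{\lambda_2,\dots,\lambda_{j-1}\},
\]
and let $Z_{m+1}=\CP^1$. Then $Z_j\cup\{\lambda_j\}\subset Z_{j+1}$. Call two points of $\mathcal M$ \emph{$j$-equivalent} if they are equal or lie in the same component of $Z_j$. These relations become coarser as $j$ increases. We claim that the number of classes drops strictly from $j$ to $j+1$. There are $m-1$ such steps, and the last relation has one class, so the claim proves the lemma.

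Fix $j$. By Lemma \ref{Lem:Primitive}(3), there are four short open segments issuing from $\lambda_j$ on which $H-t_j$ has the signs $+,-,+,-$, in cyclic order. Join the two positive segments by a path in the connected open set $\{H>t_j\}$. After removing loops, we obtain a Jordan curve in $\{H>t_j\}\cup\{\lambda_j\}$ that agrees with these two segments near $\lambda_j$. This curve is disjoint from $Z_j$, and it separates the two negative segments.

Let $\Omega$ and $\Omega'$ be the components of $\{H<t_j\}$ that contain the negative segments. They lie in different components of $Z_j$, and each contains a point of $\mathcal M$. But $\Omega\cup\{\lambda_j\}\cup\Omega'$ is a connected subset of $Z_{j+1}$. This proves the claim.
\end{proof}

\begin{lemma}[Upper Bound]\label{Lem:Upper}
Every point of $\mathcal M\cap\C$ is a root of $D$. Hence $|\mathcal M|\leq k+1$.
\end{lemma}

\begin{proof}
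Let $c\in\mathcal M\cap\C$. Take a small closed disc about $c$ such that, apart from $c$ itself, it contains no end and no root of $P(z,\cdot)$, and $H>H(c)$ on it. By Sard's theorem, there is a regular value $t$ strictly between $H(c)$ and the minimum of $H$ on the boundary circle. In the disc, the level set $\{H=t\}$ is a compact one-manifold separating $c$ from the boundary. So one of its components is a smooth Jordan curve $\Gamma$ around $c$. Orient it counterclockwise.

Along $\Gamma$, the product $F\,\Gamma'$ is purely imaginary and nowhere zero. The tangent vector $\Gamma'$ has winding number $1$, so $F$ has winding number $-1$. The winding number of $g^2$ is even. By \eqref{Square}, that of $P(z,\cdot)$ is odd, and hence $P(z,c)=0$. Since $B(c)=0$ and $A(c)\neq0$, we conclude that $D(c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the equation decouples at some point. Lemmas \ref{Lem:Lower} and \ref{Lem:Upper} give $m\leq k+1$. Since $D$ divides $B$, we also have $k\leq\deg B\leq m-1$. So $k=\deg B=m-1$ and $B=\beta D$, which is \eqref{Exceptional}. Such a polynomial has odd degree and non-constant $p_1$. It is reducible, because $n\geq2$ forces $k\geq1$. The geometric conclusions follow from Section \ref{Sec:Decoupling}.
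\end{proof}

\section{Harmonic Maps Tangent to Flats}\label{Sec:Examples}

\subsection{Folding Along a Line}

The polynomial in Theorem B(1) has the form \eqref{Factor}, with
\[
B=D=\prod_{j=1}^k(\lambda-c_j),\qquad R(\lambda)=\lambda-\sum_{j=1}^k\frac{a_j}{\lambda-c_j}.
\]

\begin{proposition}[Self-Adjointness]\label{Prop:Fold}
For this polynomial, $\Phi^*=\Phi$ at every $z\in\R$.
\end{proposition}

\begin{proof}
On the line summands of Lemma \ref{Lem:Splitting}, $\Phi$ is the real constant $c_j$. It remains to treat $E'$.

Let $\sigma:E_z\to E_{\zbar}$ conjugate the coefficients of a polynomial. Since $P$ has real coefficients, $\sigma$ commutes with $\Phi$, preserves $E'$, and satisfies $C(\sigma s,\sigma t)=\overline{C(s,t)}$. So $\overline{h_P(\sigma s,\sigma t)}$ is again a real harmonic metric, and it equals $h_P(s,t)$ by Theorem \ref{Thm:LM}. It follows that $\sigma\kappa=\kappa\sigma$.

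Now let $z$ be real, and let $V\subset E'_z$ be the fixed space of $\sigma$. On each of the $k+1$ components of $\R\setminus\{c_1,\dots,c_k\}$, we have $R'>0$, and $R$ increases from $-\infty$ to $+\infty$. Hence the $k+1$ solutions $\lambda_i$ of $R=z$ are real and simple. For $0\neq s\in V$,
\[
C(s,s)=\sum_{i=1}^{k+1}\frac{s(\lambda_i)^2}{D(\lambda_i)^2R'(\lambda_i)}>0 .
\]
The map $\kappa$ restricts to a real linear involution of $V$. A nonzero vector $s\in V$ with $\kappa s=-s$ would have $h_P(s,s)=-C(s,s)<0$. So $\kappa=\sigma$ on $E'_z$, and $\Phi^*=\kappa\Phi\kappa=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
By Proposition \ref{Prop:Fold} and \eqref{Differential}, the equation decouples along $\R$, and there $df_P(\del_y)=0$ while $df_P(\del_x)=2\Phi_0\neq0$. The harmonic maps $f_P(z)$ and $f_P(\zbar)$ are real analytic and have the same Cauchy data along $\R$. Hence they agree.

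The rational map $R$ has degree at least two and only simple poles, including the one at infinity. So it has a finite critical value. There $P$ has a multiple root, and $\Phi$ is not normal. Thus the image of $f_P$ is not contained in a flat.
\end{proof}

In rank three, this shows that the condition of Theorem A is also sufficient.

\begin{corollary}[Rank Three]\label{Cor:RankThree}
Let $n=3$, and let $P$ have the form \eqref{Exceptional} with smooth spectral curve. Then Hitchin's equation decouples along a line in $\C$. For $P=\lambda(\lambda^2-z\lambda-a)$ with $a\in\C^*$, this line passes through $0$.
\end{corollary}

\begin{proof}
After translating $\lambda$ and $z$, we have $P=\lambda(\lambda^2-\beta z\lambda-a)$ with $a\neq0$. Choose $\tau\in\C$ with $|\tau|^2=|\beta|$ and $a/\tau^2>0$. Substitute $\lambda=\tau\lambda'$ and $\beta z=\tau z'$. This multiplies the Higgs field by a constant of modulus one and the pairing by a nonzero constant, and the latter is absorbed by rescaling the frame. The new polynomial is $\lambda'(\lambda'^2-z'\lambda'-a/\tau^2)$, to which Proposition \ref{Prop:Fold} applies.
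\end{proof}

\subsection{An Immersed Tangency}

\begin{proof}[Proof of Theorem B(2)]
Let $a_1,\dots,a_k$ be the $k$-th roots of unity, so that
\[
P=\lambda\prod_{j=1}^k(\lambda^2-z\lambda-a_j).
\]
For large $z$, the nonzero roots are $-a_j/z+O(z^{-3})$ and $z+a_j/z+O(z^{-3})$. So $P$ is separated.

No two factors have a common root, so $E$ is the $C$-orthogonal sum of a line with constant pairing and $k$ bundles $E_j$ of rank two. On the $j$-th conic, the other quadratic factors are the nonzero constants $a_j-a_l$. Up to a constant multiple of the pairing, $E_j$ is therefore the summand $E'$ for $\lambda(\lambda^2-z\lambda-a_j)$. By Theorem \ref{Thm:LM}, $h_P$ is the orthogonal sum of the corresponding metrics, suitably scaled. Corollary \ref{Cor:RankThree} now shows that $\Phi(0)$ is normal.

The eigenvalues of $\Phi(0)$ are $0$ and $\pm\sqrt{a_j}$. Since $k\geq2$, we have $\tr\Phi(0)=\tr\Phi(0)^2=0$. By \eqref{Differential}, the vectors $df_P(\del_x)$ and $df_P(\del_y)$ at $0$ are orthogonal and have the same nonzero length. They commute, so their plane has zero sectional curvature. Finally, $P$ has a multiple root where $z^2=-4a_j$, so the image of $f_P$ is not contained in a flat.
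\end{proof}

\section{Closed Surfaces}\label{Sec:Closed}

\subsection{Convergence of Real Harmonic Metrics}

We use Simpson's estimate in the following form \cite[Proposition 2.1]{Moc16}. For a harmonic bundle of rank $n$ on a disc, $|\Phi|_h$ is bounded on any smaller concentric disc by a constant depending only on $n$, the two radii, and a bound for the eigenvalues of $\Phi$. The next lemma is a version for families of the a priori estimate in \cite{LM22}, and it is proved by the same idea.

\begin{lemma}[Convergence]\label{Lem:Convergence}
Let $P_i$ be monic of degree $n$, with coefficients holomorphic on discs that exhaust $\C$. Suppose that $P_i\to P$ locally uniformly, where $P$ is a separated polynomial. Then any real harmonic metrics $h_i$ for $P_i$ converge to $h_P$ in $C^\infty_{\mathrm{loc}}$, in the frame $1,\lambda,\dots,\lambda^{n-1}$.
\end{lemma}

\begin{proof}
By Simpson's estimate, $|\Phi_i|_{h_i}$ is locally uniformly bounded. Take any large circle on which $P$ has simple roots. On this circle, the eigenprojections of $\Phi_i$ are polynomials in $\Phi_i$ with bounded coefficients, so their norms are bounded. If $e$ is an eigenvector with $C(e,e)=1$, its projection is $C(\cdot,e)e$. Since $h_i$ is real, this projection has norm $|e|_{h_i}^2$. Hence the frame vectors $\lambda^j$ have bounded norm on the circle.

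By \eqref{Hitchin}, $\del_z\del_{\zbar}\log|\lambda^j|^2_{h_i}\geq-|\Phi_i|_{h_i}^2$. The maximum principle then bounds the frame inside the circle. Reality gives $\det h_i=|\det C|=1$, so the metrics are also locally bounded below.

Integrating \eqref{Hitchin} for $s=\lambda^j$ against a cutoff function bounds the connection matrices in $L^2_{\mathrm{loc}}$. Their $\del_{\zbar}$-derivatives are locally bounded, by Hitchin's equation. Elliptic estimates now bound the connection matrices in $W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$, and then bound all derivatives of $h_i$. Every subsequential limit is a real harmonic metric for $P$, and so equals $h_P$.
\end{proof}

\subsection{Blow-Up Limits and Energy Densities}

\begin{proof}[Proof of Theorem C]
(1) Let $P$ be one of the polynomials in Theorem B, and let $\hat p_2,\dots,\hat p_n$ be the coefficients of its trace-free form. The roots of $P$ are $O(|z|)$ at infinity, so $\hat p_j=\sum_{l=0}^jc_{jl}z^l$.

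Choose a point of $X$ that is not a Weierstrass point of any of $K^2,\dots,K^n$, and a coordinate $\xi$ centered there. Since $\dim H^0(X,K^j)\geq2j-1\geq j+1$, there are holomorphic differentials
\[
\omega_{jl}=\big(\xi^l+O(\xi^{j+1})\big)\,d\xi^j,\qquad0\leq l\leq j .
\]
For $\epsilon>0$, take the point of the Hitchin section over $X$ whose characteristic coefficients are $\sum_lc_{jl}\,\epsilon^{-j-l}\omega_{jl}$. In the coordinate $z=\xi/\epsilon$, these equal $(\hat p_j(z)+O(\epsilon))\,dz^j$, locally uniformly on $\C$. The harmonic metrics on $X$ are real \cite{Hit92}. By Lemma \ref{Lem:Convergence}, they converge to $h_P$ as $\epsilon\to0$. The flat connections therefore converge, and so do the harmonic maps, up to isometry.

(2) At a point where the Hopf differential is nonzero, consider the ratio
\[
\rho=\frac{\tr(\Phi_0\Phi_0^*)}{|\tr\Phi_0^2|}\geq1 .
\]
Up to a universal constant, it is the ratio of the energy density to the norm of the Hopf differential. It does not depend on the coordinate or on the scale of the target metric. By Schur's inequality, $\rho>1$ wherever $\Phi$ is not normal.

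Apply (1) to a polynomial from Theorem B(1). By Proposition \ref{Prop:Fold}, the polynomial $Q(z)=\tr\Phi_0^2$ is positive on $\R$, and $\rho=1$ there. So for the Hitchin harmonic maps, $\rho\to1$ at the chosen point of $X$.

The $n$-Fuchsian harmonic map with the same Hopf differential is the composition of a rank two Hitchin harmonic map with a totally geodesic homothety $\X_2\to\X_n$. These two maps have the same ratio $\rho$. In the coordinate $z$, the rank two characteristic polynomials converge to $\lambda^2-cQ(z)$, where $c>0$ depends only on $n$.

Now $Q=(1-1/n)p_1^2-2p_2$ has degree two. Being positive on $\R$, it has distinct roots. Choose $b$ such that $b^2$ is the leading coefficient of $cQ$. The substitution $\lambda\mapsto\lambda+bz$ changes $\Phi$ by a scalar, and gives
\[
\lambda^2+2bz\lambda+\big(b^2z^2-cQ(z)\big).
\]
This polynomial has degree one in $z$ and defines a smooth curve. By Theorem A, its Higgs field is nowhere normal. Lemma \ref{Lem:Convergence} shows that for the $n$-Fuchsian maps, $\rho$ tends to a limit greater than $1$ at the chosen point. The Hopf differentials agree, so the claim follows for small $\epsilon$.
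\end{proof}

\section{Future Directions}

The main open question is the original one: can Hitchin's equation decouple on the Hitchin section of a closed surface? Theorems B and C restrict the possible proofs that it cannot. In odd rank, no argument can work that would also show that decoupling at one point of a blow-up limit forces decoupling everywhere. This dichotomy is what the strong maximum principle gives in the cyclic case.

On $\C$, we do not know whether decoupling can occur for a separated polynomial that is irreducible, or for a minimal surface that is not contained in a flat. Theorem A rules out both for smooth curves of degree one in $z$, the second when $p_1=0$. Its proof uses that $\chi$ is a section of a line bundle, both for the saddles in Lemma \ref{Lem:Primitive} and for the square in \eqref{Square}. For spectral curves of higher degree in $z$, the Nahm transform has higher rank, and both steps would need a replacement.

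\end{document}
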